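# Monofractality and freezing in the wavelet fluctuation analysis of random matrix spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral fluctuations of the circular ensembles, for every β > 0, and of the bulk of the Gaussian orthogonal, unitary and symplectic ensembles are monofractal under wavelet or polynomial detrending. For a single spectrum of N levels, we find the asymptotic value of the fluctuation function F_q(s), uniformly in all real q. With M windows, the moments freeze at q = 2 log M and at q = −log M. This produces a universal apparent multifractality of order 1/log N. The uniform law holds for window lengths s ≫ log N and fails for s ≪ log N.

---

The displacements of unfolded energy levels can be read as a time series. For random matrix ensembles this series shows 1/f noise [1], and exact formulas for its power spectrum are now available in the classical circular ensembles [2]. At the level of second moments, detrended fluctuation analysis has been related to the Δ₃ statistic [3]. Manimaran, Panigrahi and Anantha Lakshmi [4] examined other moments, using Daubechies wavelets and multifractal detrended fluctuation analysis (MFDFA) [5]. For the integrated series of the GOE, GUE and GSE, they found numerical exponents h(q) between 0.97 and 1.15 for |q| ≤ 10, and concluded that these spectra are monofractal. The closest rigorous results are mesoscopic central limit theorems for linear statistics and optimal local laws [6]. These do not determine the negative moments, which depend on exceptionally flat stretches of the spectrum. To our knowledge, no proof of monofractality has been given.

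This letter gives a proof, and also determines the amplitude of F_q(s), its behavior for arbitrarily large |q|, and the smallest scale at which the resulting law holds. Freezing of sample moments is familiar from sums of independent exponentials and from multifractal cascades [7]. Spurious widths in MFDFA have been measured numerically [8]. Here both effects are computed for the strongly dependent levels of a random matrix.

The argument rests on log-concavity, as do [9, 10]. We use the Brascamp–Lieb inequality [11], Maurey's derivation of concentration from the Prékopa–Leindler inequality [12], and changes of variables of the kind used by Johansson [13]. The main new estimate is a sharp small-ball probability for one window, valid almost down to the level spacing.

We first describe the detrending and the time series, and state the results. We then prove matching variance bounds, apply them to one window, and pass to the whole spectrum. We close with some open questions.

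The profile of a series δ_j is defined, up to a constant, by Y_n − Y_{n−1} = δ_n. Its trend at scale s is Σ_m K_s(n,m)Y_m. We require the following of the filter.

1. It satisfies K_s(n+s, m+s) = K_s(n,m), vanishes for |n−m| > Cs, and reproduces affine sequences.
2. The functions sK_s(⌊su⌋,⌊sw⌋) are uniformly bounded and converge almost everywhere to a kernel K(u,w).
3. The trends, restricted to a window bs ≤ n < (b+1)s, form a space W of bounded dimension.

Least squares fitting of a polynomial of fixed degree at least one has these properties. So does the level-j low-pass reconstruction with a Daubechies wavelet having at least two vanishing moments, when s is a fixed multiple of 2^j. In that case the second property is the convergence of the cascade algorithm [14].

We consider two families of spectra.

*Circular ensembles, β > 0.* Here N points lie on a circle of length N, with density proportional to ∏_{i<j}|sin(π(x_j−x_i)/N)|^β. They are labelled cyclically from a uniformly chosen point, and δ_j = x_j − x_0 − j. We allow any s = o(N).

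*Gaussian ensembles, β ≥ 1.* The ordered levels have density proportional to ∏_{i<j}(λ_j−λ_i)^β exp(−βNΣλ_j²/4). We unfold with N times the distribution function of the semicircle density ρ_sc, and δ_j is the unfolded level minus its expectation. For a fixed α ∈ (0,1/2), we keep the labels in [αN,(1−α)N] and allow s ≤ N^{1−α}.

Let F(b,s) be the root mean square of the profile minus its trend in window b. There are M ≍ N/s windows, and

$$F_q(s)=\Big\{\frac1M\sum_{b=1}^M F(b,s)^q\Big\}^{1/q}.$$

At q = 0 we take the geometric mean, and at q = ±∞ the maximum or minimum. All limits are taken along arbitrary sequences with N → ∞ and s → ∞.

To describe the limit, put

$$k(u,w)=1_{w\le u}-\int_w^\infty K(u,u')\,du',\qquad V(f)=\frac1{2\pi^2\beta}\int\frac{|\hat f(\omega)|^2}{|\omega|}\,d\omega .$$

For e ∈ L²[0,1], the function f_e = ∫e(u)k(u,·)du has bounded support and mean zero, so V(f_e) ≤ C‖f_e‖². Since k is a Volterra kernel plus a kernel of finite rank, the form e ↦ V(f_e) defines a trace class operator of infinite rank. Let Z be the norm of the centered Gaussian vector with this covariance, and let σ² be the largest eigenvalue. Set

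$$z_q=(\mathbb E Z^q)^{1/q},\qquad \kappa=\frac{2^{3/2}}{3^{9/4}\sqrt{\pi\beta}} .$$

**Theorem 1.** *For every fixed real q, F_q(s)/s → z_q in probability, however slowly s grows.*

**Theorem 2.** *If s/log N → ∞, then*

$$\sup_{-\infty\le q\le\infty}\Big|\frac{F_q(s)}{s\,\Psi_q(M)}-1\Big|\to0$$

*in probability, with Ψ given in Table 1. Moreover z_q ∼ σ√(q/e) as q → ∞, and z_q ∼ eκ/|q| as q → −∞.*

| Range of q | Ψ_q(M) |
|---|---|
| q < −log M | κ M^{1/∣q∣} / log M |
| −log M ≤ q ≤ 2 log M | z_q |
| q > 2 log M | σ (2 log M)^{1/2} M^{−1/q} |

*Table 1. The three regimes of the fluctuation function.*

In particular, the flattest window has F(b,s) ∼ κs/log M, whatever the filter.

**Theorem 3.** *There are c, C > 0 such that, if s ≤ c log N, then F_{−∞}(s) ≤ CN^{−c/s} with probability tending to one. Hence the conclusion of Theorem 2 fails when s = o(log N).*

For two scales s₂ ≥ 2s₁, let h(q) = log[F_q(s₂)/F_q(s₁)]/log(s₂/s₁) be the measured exponent.

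**Corollary.** *If both scales satisfy the hypothesis of Theorem 2, then sup_q|h(q)−1| → 0 in probability. If s_i = N^{a_i+o(1)} with 0 < a₁ < a₂ < 1, and q = x log N with 0 < |x| ≤ ∞, then in probability*

$$(h(q)-1)\log N\to\frac1{a_2-a_1}\int_{1-a_2}^{1-a_1}g(x,\ell)\,d\ell,\qquad g(x,\ell)=\begin{cases}-\big(\frac1{2\ell}-\frac1x\big)_+,&x>0,\\[2pt] \big(\frac1\ell-\frac1{|x|}\big)_+,&x<0.\end{cases}$$

The apparent multifractal width is therefore

$$h(-\infty)-h(\infty)\sim\frac{3}{2(a_2-a_1)\log N}\,\log\frac{1-a_1}{1-a_2},$$

independently of β and of the filter.

We begin the proofs by putting both families in a common local form. Fix a window and relabel it as {0,…,s−1}. We choose an interval J of labels, extending a distance R on either side of 0, with R/s → ∞.

In the circular case, J consists of all N labels and the last position is pinned. Every gap has mean one by symmetry.

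In the Gaussian case, take R = N^{1−α/2} and x_j = Nρ_sc(γ_0)λ_j, where γ_j is the semicircle quantile of label j. We use two published results, stated in the original labels.

- Rigidity [15]: for each ε > 0, outside probability e^{−N^c}, all levels satisfy |λ_j−γ_j| ≤ N^{−2/3+ε} min(j,N+1−j)^{−1/3}.
- Gap universality [16]: for β ≥ 1 and smooth compactly supported O, the quantity E O(Nρ_sc(γ_j)(λ_{j+1}−λ_j)) is independent of the bulk label j up to O(N^{−c}).

By rigidity, the means of these rescaled gaps average to 1+o(1) over N^{1/2} consecutive labels. Gap universality then makes their laws tight. Being log-concave, they are uniformly integrable, so each mean is 1+o(1).

Rigidity and Taylor's formula also show that replacing δ_j by x_j − Ex_j changes every F(b,s)/s by O(N^{−α/2}), outside probability e^{−N^c}. We make this replacement. It is harmless in Theorems 1 and 2, because Proposition 2(i) below gives min_b F(b,s)/s ≥ N^{−α/4} with probability tending to one. It is also smaller than the bound of Theorem 3.

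In both families the law is now μ ∝ e^{−H} on a convex set. Write d_ij = x_j − x_i and g_k = x_{k+1} − x_k. Then m̄_k = Eg_k → 1 uniformly in J, and

$$H''(v)\ge\beta\sum_{i<j\in J}\frac{(v_j-v_i)^2}{d_{ij}^2}.\tag{1}$$

Let ζ(u) be 1/s times the detrended profile at ⌊su⌋, so that Z_b := F(b,s)/s = ‖ζ‖ in L²[0,1]. The map δ ↦ ζ is linear and annihilates constants, and its rescaled kernel converges to k in L².

A *tilt* is a law ν ∝ e^{−U}μ, where U is a convex polynomial of degree at most two. Its entropy relative to μ is denoted by D(ν). We use three standard facts about log-concave laws.

- Linear images of a log-concave vector are log-concave.
- A positive log-concave variable X has EX² ≤ 2(EX)², and every log-concave variable has exponential tails on the scale of its L² norm.
- A log-concave density on ℝ^d with identity covariance is bounded by a constant C_d.

For a quadratic form B, write ⟨f,B^{−1}f⟩ = sup_v[2⟨f,v⟩ − B(v)]. The Brascamp–Lieb inequality states that Var_ν⟨f,x⟩ ≤ E_ν⟨f,(H''+U'')^{−1}f⟩. Take any deterministic decomposition f = Σp_ij(e_j−e_i) + (U'')^{1/2}p. By (1) and Cauchy–Schwarz, the integrand is at most Σp_ij²d_ij²/β + |p|². Averaging, and then optimizing the decomposition, gives

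$$\operatorname{Var}_\nu\langle f,x\rangle\le\langle f,(A_\nu+U'')^{-1}f\rangle,\qquad A_\nu(v)=\beta\sum_{i<j\in J}\frac{(v_j-v_i)^2}{\mathbb E_\nu d_{ij}^2}.\tag{2}$$

**Lemma 1.** *Let m_k = E_νg_k, φ(r) = r−1−log r, and Φ = Σ_kφ(m_k/m̄_k), summed over the gaps in J. Then Φ ≤ 2D(ν)/β. Also, if all |a_k| ≤ c,*

$$\log\mathbb E\exp\sum_k a_k(g_k-\bar m_k)\le C\sum_k a_k^2 .\tag{3}$$

*Proof.* Let I be the Legendre transform of the log-Laplace transform of μ. Its Hessian at a point is the inverse covariance of the linear tilt having that point as its mean. Keeping only neighboring pairs in (2) gives

$$I''(v)\ge\frac\beta2\sum_k\frac{(v_{k+1}-v_k)^2}{m_k^2}.$$

Integration along the segment starting at Ex yields I ≥ βΦ/2. The first claim follows from D(ν) ≥ I(E_νx), and the second from Legendre duality. ∎

For a sequence f of sum zero supported in [−Cs,Cs], let Pf be its sequence of partial sums. Let V_d(f) be defined like V(f), with the integral over [−π,π].

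**Lemma 2.** *Fix ε > 0 and let Φ ≤ s. Then A_ν ≥ A_\*, for a form A_\* depending on ν only through Φ, and*

$$\langle f,A_*^{-1}f\rangle\le(1+C\varepsilon)V_d(f)+C_\varepsilon(1+\Phi)\|f\|^2+o(1)\frac{\|Pf\|^2}{s}.\tag{4}$$

*In particular, the left side is O(s‖f‖²).*

*Proof.* Put r = j−i. The inequality x ≤ 1+ε+C_εφ(x) gives E_νd_ij ≤ (1+2ε)r + C_εΦ. By (2),

$$\operatorname{Var}_\nu d_{ij}\le C\sum_{i\le k<j}m_k^2\le C(r+\Phi^2).$$

After renaming ε, we have E_νd_ij² ≤ (1+ε)(r²+r₀²), with r₀ = C_ε(1+Φ). Let R₁ = √(sR), and take

$$A_*(v)=\frac{\beta}{1+\varepsilon}\sum_{i,j\in J,\ 0<j-i\le R_1}\frac{(v_j-v_i)^2}{(j-i)^2+r_0^2}.$$

We next replace J by ℤ. Multiply the increments of v by a cutoff of slope O(1/R), equal to one on [−R/3,R/3] and to zero outside [−2R/3,2R/3]. The resulting sequence ṽ has ⟨f,ṽ⟩ = ⟨f,v⟩, and summation by parts gives

$$|\tilde v_j-\tilde v_i|\le|v_j-v_i|+\frac CR\sum_{i<k<j}|v_j-v_k| .$$

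The weights in A_\* decrease with distance. By Cauchy–Schwarz, the last term therefore has energy O(R₁²/R²)A_\*(v). So replacing J by ℤ costs only a factor 1+o(1).

On ℤ, the form has symbol βa(ω)/(1+ε), where

$$a(\omega)=\sum_{0<|r|\le R_1}\frac{1-\cos r\omega}{r^2+r_0^2}.$$

Comparison with Σ_{r≠0}(1−cos rω)/r² = π|ω|−ω²/2 gives a(ω) ≥ π|ω| − Cr₀ω² − C/R₁. We also have a(ω) ≥ c min(R₁ω²,|ω|,1/r₀). To see this, sum over p ≤ r ≤ 2p, where p is the point of [r₀,R₁/2] nearest to 1/|ω|.

Use the first bound for C_ε/R₁ ≤ |ω| ≤ c_ε/r₀ and the second elsewhere. This gives

$$\frac1{a(\omega)}\le\frac{1+\varepsilon}{\pi|\omega|}+C_\varepsilon r_0+\frac{C_\varepsilon}{R_1\omega^2},$$

and (4) follows by Parseval's identity. Finally, V_d(f) ≤ C‖f‖‖Pf‖ and ‖Pf‖ ≤ Cs‖f‖. ∎

For lower bounds on variances, we move only the levels inside a box of labels [a,a+L]. Call the box *η-regular* if

$$|x_j-x_a-(j-a)|\le\eta(L+|j-a|)\quad(j\in J),\qquad |x_j-x_a|\ge c|j|\quad(j\notin J).$$

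**Lemma 3.** *Take n non-overlapping boxes in [−Cs,Cs], with L → ∞ and nL ≍ s. Suppose D(ν) = o(s) and D(ν) = O(log N). For each fixed η, the ν-expected fraction of irregular boxes tends to zero.*

*Proof.* Divide J into blocks of ⌈εL⌉ gaps. The error of a block is the absolute difference between its length and its number of gaps. For R' = 2^{−l}R ≥ s, apply (3) and take a union bound over the signs of these differences. The total error in [−R',R'] then exceeds ε²R' with μ-probability at most 2^{O(R'/(εL))}e^{−c_εR'}.

Thus, outside probability e^{−c_εs}+e^{−N^c}, all these totals are at most ε²R' and the rigidity bound holds. By monotonicity of the levels, the errors control x_j−x_a−(j−a) up to O(εL). The totals give Cε-regularity for |j−a| ≥ s. The Hardy–Littlewood maximal inequality gives it for |j−a| < s, in all but O(εn) boxes. Rigidity covers j ∉ J.

To transfer this to ν, use ν(E) ≤ (D(ν)+log 2)/log(1/μ(E)), and then let ε → 0. ∎

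For ψ ∈ C_c^∞(0,1), define a vector field by

$$v_i=\psi(u_i),\qquad u_i=\frac{x_i-x_a}{x_{a+L}-x_a},$$

which vanishes outside the box. Let 𝓔 be the event that the regularity conditions hold for all labels outside the interior of the box, with η small. Put

$$\mathcal I=H''(v)+\sum_i(\partial_iv_i)^2,\qquad \mathcal A(\psi)=\frac\beta2\int|\omega|\,|\hat\psi(\omega)|^2d\omega .$$

**Lemma 4.** *For every tilt ν, linear function ξ and real θ,*

$$\operatorname{Var}_\nu\xi\ge\mathbb E_\nu\Big[1_{\mathcal E}\big(2\theta\,\partial_v\xi-\theta^2(\mathcal I+U''(v))\big)\Big].\tag{5}$$

*On 𝓔, the quantity 𝓘 is bounded by a constant depending on ψ. On a regular box, 𝓘 − 𝒜(ψ) tends to zero uniformly as N → ∞ and then η → 0.*

*Proof.* Condition on the levels outside the interior. For small t, the map x ↦ x+tv(x) takes the remaining configuration space onto itself. The difference quotients of ψ are bounded, so we may differentiate the change of variables twice at t = 0.

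With S = ∂_v(H+U) − div v, this gives the conditional identities

$$\mathbb ES=0,\qquad \mathbb E S\xi=\mathbb E\,\partial_v\xi,\qquad \mathbb ES^2=\mathbb E[\mathcal I+U''(v)].$$

Expanding the conditional inequality E(ξ−Eξ−θS)² ≥ 0 yields (5).

On 𝓔, equality holds in (1) up to O(R^{−1})Σv_i² = o(1). In the Gaussian case, the error comes from the potential and from labels outside J. In the circular case, it comes from (π/N)²/sin²(πd/N) = d^{−2}+O(N^{−2}) for d ≤ 3N/4. Also, Σ(∂_iv_i)² = O(1/L).

The remaining sum is

$$\frac{\beta}{(x_{a+L}-x_a)^2}\sum_{i<j}\Big(\frac{\psi(u_j)-\psi(u_i)}{u_j-u_i}\Big)^2 .$$

Its kernel is continuous and bounded, and decays quadratically when one point leaves the box. So the sum is bounded on 𝓔. On a regular box it approximates the Riemann sum of (β/2)∬(ψ(u)−ψ(u'))²/(u−u')² du du', and this integral equals 𝒜(ψ). ∎

We now turn to a single window. Call a sequence ℓ = ℓ_N *admissible* if ℓ = o(s) and ℓ = O(log N).

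**Proposition 1.** *Let f_s be sequences of sum zero supported in [−Cs,Cs], with sf_s(⌊s·⌋) → f in L². Put Λ(θ) = log E exp θ⟨f_s,δ⟩. Then Λ''(θ) → V(f) whenever θ² is admissible. Moreover, every sequence f of sum zero with such a support satisfies*

$$\|\langle f,\delta\rangle\|_{L^r}\le C\sqrt{rs}\,\|f\|,\qquad 1\le r\le cs.\tag{6}$$

*Proof.* The linear tilt with parameter θ has entropy ∫₀^θ tΛ''(t)dt. By Lemmas 1 and 2, Λ'' ≤ Cs‖f_s‖² as long as this entropy is at most βs/2. By continuity, the bound holds throughout θ²‖f_s‖² ≤ c. This argument applies to any f as in the statement, and gives (6).

For the sequence f_s, the entropy is O(θ²), so Φ = o(s). Since V_d(f_s) → V(f), (4) gives lim sup Λ'' ≤ V(f).

For the reverse inequality, take ψ ∈ C_c^∞(ℝ) and one box of length O(s) containing the support of ψ(·/s). The form 𝒜 is invariant under translations and dilations. Lemmas 3 and 4 therefore give lim inf Λ'' ≥ 2∫fψ − 𝒜(ψ). The supremum of the right side over ψ is V(f). ∎

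**Proposition 2.** *The following hold uniformly in the position of the window.*

*(i) Z_b converges in law to Z, and its positive moments stay bounded. For every d and all large N, P(Z_b ≤ y) ≤ C_d y^d for all y.*

*(ii) If y → ∞ and y² is admissible, then log P(Z_b > y) ∼ −y²/(2σ²).*

*(iii) If y → 0 and 1/y is admissible, then log P(Z_b ≤ y) ∼ −κ/y.*

*The variable Z has the same two tail asymptotics.*

*Proof of (i) and (ii).* Take an orthonormal basis e_k of L²[0,1] whose first element is an eigenvector for σ². Proposition 1 gives joint Gaussian limits for the coordinates ⟨e_k,ζ⟩. By (6), Minkowski's inequality and the L² convergence of the kernels,

$$\Big\|\sum_{k>k_0}\langle e_k,\zeta\rangle^2\Big\|_{L^r}\le r\,(\varepsilon_{k_0}+o(1)),\qquad 1\le r\le cs,\tag{7}$$

where ε_{k₀} → 0 as k₀ → ∞. This proves convergence in law and the bounds on positive moments.

The projection of ζ on d eigenvectors with positive eigenvalues is log-concave, and its covariance has a nondegenerate limit. Its density is therefore bounded, which completes (i).

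For the upper bound in (ii), take r = y² in (7). The remainder exceeds ε²y² with probability at most (2ε_{k₀}/ε²)^{y²}, which is negligible for large k₀. For the first k₀ coordinates, use a finite net of directions, Proposition 1 and the exponential Chebyshev inequality.

For the lower bound, tilt ⟨e₁,ζ⟩ with θ = (1+ε)y/σ². Under the tilt, its mean is (1+ε+o(1))y and its variance is bounded. Undoing the tilt gives the claim. ∎

*Proof of (iii).* We show that, when t → ∞ and t^{1/3} is admissible,

$$\log\mathbb Ee^{-tZ_b^2}\sim-c_*t^{1/3},\qquad c_*=3^{-1/2}\Big(\frac{2}{\pi\beta}\Big)^{1/3}.\tag{8}$$

The constant comes from ∫₀^∞ log(1+x^{−3})dx = 2π/√3, which gives

$$\frac12\sum_{k\ge1}\log\Big(1+\frac{2t}{\beta\pi^4k^3}\Big)\sim c_*t^{1/3}.\tag{9}$$

We start with the lower bound in (8). Define

$$G(t)=\min_{\theta}\log\mathbb E\exp\big(-tZ_b^2+\langle\theta,x-\mathbb Ex\rangle\big).$$

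Then G(0) = 0 and G(t) ≤ log Ee^{−tZ_b²}. The minimizing tilt ν_t has exactly the same mean as μ. Hence Φ = 0 and G'(t) = −tr Cov_{ν_t}ζ.

Let Γ be the covariance that ζ would have if δ were Gaussian with precision A_\*. By (2), Cov_{ν_t}ζ ≤ Γ(1+2tΓ)^{−1}. Integrating in t,

$$\log\mathbb Ee^{-tZ_b^2}\ge-\tfrac12\log\det(1+2t\Gamma).$$

By Lemma 2, tr Γ ≤ C. Split the determinant between W and W^⊥ by Fischer's inequality. The space W contributes at most (1+Ct)^C. On W^⊥, the residual agrees with the profile of δ − δ̄, where δ̄ is the window mean.

Apply Hadamard's inequality to this profile in the basis √(2/s) cos ω_k(n+½), where ω_k = πk/s. The constant mode lies in W and can be dropped. This gives

$$\log\mathbb Ee^{-tZ_b^2}\ge-C\log(1+Ct)-\frac12\sum_{k=1}^{s-1}\log(1+2tb_k),\qquad b_k=\frac{\langle f_k,A_*^{-1}f_k\rangle}{4s^3\sin^2(\omega_k/2)}.\tag{10}$$

Here f_k is √(2/s) sin(ω_k j) minus its mean, restricted to the window.

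We have ‖f_k‖ ≤ 1 and ‖Pf_k‖_∞ ≤ C/(ω_k√s). Summing geometric series, and using the bound on Pf_k near ω = 0, we get

$$|\hat f_k(\omega)|\le\frac{C_\varepsilon\min(1,s|\omega|)}{\omega_k\sqrt s}\qquad\text{for }|\omega|\le(1-\varepsilon)\omega_k .$$

For larger |ω|, use Parseval's identity. Then (4) yields

$$b_k\le\frac{1}{\beta\pi^4k^3}\Big[1+C\varepsilon+C_\varepsilon\Big(\frac ks+\frac{\log 2k}{k}\Big)\Big].\tag{11}$$

Since 1 ≪ t^{1/3} ≪ s, formulas (9)–(11) give the lower bound in (8).

We turn to the upper bound. Fix τ and k₀. Choose orthonormal functions χ₁,…,χ_{k₀} ∈ C_c^∞(0,1), orthogonal to affine functions, with ‖χ_k''‖ ≤ π²(k+5)².

Such functions exist by the min–max principle. The form ∫χ''², with χ(0) = χ(1) = 0, has eigenvalues (πk)⁴. Impose the four further conditions χ'(0) = χ'(1) = ∫χ = ∫uχ = 0, and approximate the resulting eigenfunctions. Hölder's inequality gives

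$$a_k:=\mathcal A(\chi_k')\le\beta\pi\|\chi_k''\|^{3/2}\le\beta\pi^4(k+5)^3 .$$

Put n = ⌊s/L⌋ boxes of length L = ⌈s(τ/t)^{1/3}⌉ in the window. Then L → ∞ and n ∼ (t/τ)^{1/3}. By Gram–Schmidt, there are sequences χ_k^L(i) = χ_k(i/L)+o(1) that are exactly orthonormal for L^{−1}Σ_{i=1}^L and exactly orthogonal to affine sequences. For the box starting at a, set

$$\xi_{a,k}=L^{-2}\sum_{i=1}^L\chi_k^L(i)\,Y_{a+i}.$$

Let W' be the image of W under these functionals. Bessel's inequality gives τ dist(ξ,W')² ≤ tZ_b².

By (4), each centered coordinate ξ_{a,k} has bounded variance. Log-concavity then gives |ξ| ≤ Cn³ outside probability Cne^{−cn²}. A 1-net 𝒩 of the corresponding ball in W' has n^{O(1)} points, and

$$\mathbb Ee^{-tZ_b^2}\le Cne^{-cn^2}+e^\tau\sum_{z\in\mathcal N}\mathbb Ee^{-\tau|\xi-z|^2}.\tag{12}$$

Fix z. Write Λ_z(τ') = log Ee^{−τ'|ξ−z|²} and B = ½Σ_{k≤k₀}log(1+2τ/a_k). We claim that Λ_z(τ) ≤ −n(B−o(1)), uniformly in z.

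If Λ_z(τ) ≤ −nB, there is nothing to prove. Otherwise, each tilt U = τ'|ξ−z|² with τ' ≤ τ has entropy at most −Λ_z(τ') ≤ nB. Lemma 3 therefore applies.

Use Lemma 4 in box a with ψ = χ_k'. This field changes the profile by a constant on every other box, so it does not affect their coordinates. In box a, the derivative ∂_vξ_{a,k'} is bounded. On a regular box it approximates ∫χ_kχ_{k'}, so U''(v) approximates 2τ'. Taking θ = 1/(a_k+2τ') in (5) and summing over boxes and modes gives

$$-\Lambda_z'(\tau')\ge\sum_{a,k}\operatorname{Var}_\nu\xi_{a,k}\ge n\Big(\sum_{k\le k_0}\frac1{a_k+2\tau'}-o(1)\Big).$$

Integration proves the claim. Insert it in (12), let k₀ → ∞ and then τ → ∞, and use (9). This proves (8).

The passage from (8) to probabilities is the usual Tauberian step [17]. Chebyshev's inequality at t = (c_\*/3y²)^{3/2} gives the upper bound in (iii), with constant 2(c_\*/3)^{3/2} = κ.

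For the lower bound, tilt by e^{−t'Z_b²} with t' = (1+ε)t. Formula (8) at nearby parameters shows that Z_b²/[(c_\*/3)t'^{−2/3}] tends to one in probability under this tilt. Undo the tilt and let ε → 0.

Finally, the tails of Z follow from (i)–(iii) by letting y vary sufficiently slowly with N. ∎

The next lemma passes from one window to the whole spectrum. It needs no estimate on correlations between windows.

**Lemma 5.** *Let B ⊂ [0,∞) be an interval, and let m = Σ_bP(Z_b ∈ B). For k ≥ 1, 0 < η < 1 and large N,*

$$\mathbb P\big(\#\{b:\operatorname{dist}(Z_b,B)<\eta\}\le m-2k\big)\le\frac{2M}{k}\exp\Big(-\frac{ck\eta^2}{\log^4M}\Big).$$

*Proof.* We may assume m ≥ 2k. Enlarge each window to include the O(s) labels used by its filter.

Let E be the event that #{b : Z_b ∈ B} ≥ m−k and that every enlarged window has length at most s log²M. The first condition has probability at least k/M, since the count is at most M. By exponential tails, the second fails with probability at most CMe^{−c log²M}. Hence μ(E) ≥ k/(2M).

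Let E' be the event in the statement. The Prékopa–Leindler inequality gives

$$\mu(E)\mu(E')\le\exp\Big(-\inf_{x\in E,\,x'\in E'}\Big[H(x)+H(x')-2H\big(\tfrac{x+x'}2\big)\Big]\Big).$$

A pair of labels contributes at least

$$\beta\log\frac{(d_{ij}+d'_{ij})^2}{4d_{ij}d'_{ij}}\ge\beta\Big(\frac{d_{ij}-d'_{ij}}{d_{ij}+d'_{ij}}\Big)^2$$

to the bracket, and the other contributions are nonnegative.

At least k windows have |Z_b(x)−Z_b(x')| ≥ η. Consider one of them. If its enlarged length in x' exceeds 3s log²M, its two endpoints contribute at least β/4. Otherwise, put w = x−x', and let w̄ be the mean of w over the enlarged window. The pairs in that window contribute at least

$$\frac{c}{s\log^4M}\sum_i(w_i-\bar w)^2\ge\frac{c\,\|\zeta(x)-\zeta(x')\|^2}{\log^4M}\ge\frac{c\eta^2}{\log^4M}.$$

Each pair lies in a bounded number of enlarged windows, so these bounds can be summed. ∎

*Proof of Theorem 1.* Apply Lemma 5 to [0,y] and (y,∞), with k = εM and fixed η. By Proposition 2(i), the empirical distribution of the Z_b converges in probability to the law of Z. The same proposition bounds EZ_b^q for every fixed real q. This gives uniform integrability of Z_b^q and of log Z_b, and the theorem follows. ∎

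*Proof of Theorem 2.* Let Z_(1) ≤ … ≤ Z_(M) be the ordered values, and let Q be the quantile function of Z. We prove the stronger statement

$$\max_{1\le i\le M}\Big|\frac{Z_{(i)}}{Q(i/(M+1))}-1\Big|\to0\quad\text{in probability}.\tag{13}$$

The distribution function of Z is continuous and strictly increasing on (0,∞). As u → 0,

$$Q(u)\sim\frac{\kappa}{\log(1/u)},\qquad Q(1-u)\sim\sigma\sqrt{2\log(1/u)}.\tag{14}$$

Write p(y) = M^{−1}Σ_bP(Z_b ≤ y). By hypothesis, log M is admissible. Proposition 2 therefore gives, for each small ε > 0, a γ > 0 such that for large N

$$p((1+\varepsilon)Q(u))\ge u^{1-\gamma},\qquad p((1-\varepsilon)Q(u))\le u^{1+\gamma},\qquad \frac1{M+1}\le u\le\frac12 .$$

Indeed, along a subsequence either u → 0 and part (iii) applies, or u has a positive limit and part (i) applies.

Take u = i/(M+1) ≤ 1/2 and η = εQ(u) ≥ c/log M. The expected number of windows below (1+ε)Q(u) exceeds i by at least cM^γ. By Lemma 5, Z_(i) ≤ (1+2ε)Q(u) outside probability e^{−M^c}.

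The expected number below (1−ε)Q(u) is at most iu^γ. If i ≥ √M, apply Lemma 5 to the complementary interval. It gives Z_(i) ≥ (1−2ε)Q(u) outside probability e^{−M^c}.

If i < √M, Markov's inequality gives the same bound outside probability M^{−γ/2}. Here it suffices to check the O(log M) ranks that are powers of two, because Q(2u)/Q(u) → 1. The upper ranks are handled in the same way, using part (ii). A union bound proves (13).

By (13), uniformly in q, F_q(s)/s is asymptotic to the q-th power mean of the numbers Q(i/(M+1)). For bounded q, this mean is asymptotic to z_q, by convergence of Riemann sums and monotonicity in q.

For |q| → ∞, group the ranks by the integer part of y = log(1/u), where u is the distance of i/(M+1) from the relevant end of (0,1). A group has weight of order e^{−y}, and its values are given by (14). The sum is at least its largest term. It is at most C_ε times the largest term obtained with weights e^{−(1−ε)y}. Taking q-th roots and letting ε → 0, we find that the power mean is asymptotic to

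$$\max_{0<y\le\log M}e^{-y/q}\sigma\sqrt{2y}\quad(q\to+\infty),\qquad\min_{0<y\le\log M}e^{y/|q|}\frac\kappa y\quad(q\to-\infty).\tag{15}$$

The same calculation without the constraint y ≤ log M evaluates z_q. The unconstrained optimizers are y = q/2 and y = |q|, which gives Table 1. Every sequence of values of q has a subsequence of one of the types considered, so the convergence is uniform. ∎

*Proof of the Corollary.* The logarithmic derivative of (15) with respect to log M is (1/(2 log M) − 1/q)₊ for q > 0, and −(1/log M − 1/|q|)₊ for q < 0. Its modulus is at most 1/log M, which gives the first claim. Integrating it between the two values of log M gives the second. ∎

*Proof of Theorem 3.* The bounds (10) and (11) hold for every t. With t = ws³ and w ≥ 2, they give Ee^{−tZ_b²} ≥ w^{−C₁s} for a constant C₁ ≥ 1. Choose

$$w=M^{1/(4C_1s)},\qquad y^2=\frac{2C_1\log w}{ws^2}.$$

The hypothesis, with c small, ensures that w ≥ 2. Then

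$$\mathbb P(Z_b\le y)\ge\mathbb Ee^{-tZ_b^2}-e^{-ty^2}\ge M^{-1/4}-M^{-1/2}.$$

Also y² ≥ cM^{−1/4}/log²M. Apply Lemma 5 with B = [0,y], η = y and k = M^{3/4}/4. With probability tending to one, some window has Z_b ≤ 2y. Hence F_{−∞}(s) ≤ 2sy ≤ Cw^{−1/3} ≤ CN^{−c/s}.

When s = o(log N), this bound is o(s/log N), whereas Table 1 would give (1+o(1))κs/log N. ∎

In conclusion, the monofractality observed in [4] holds for a single spectrum and for every real moment. On scales above log N, the leading dependence of the measured exponents on q is a finite-sample effect, given by the Corollary. Far below that scale, the flattest windows depart from the Gaussian prediction.

The crossover at s ≍ log N remains to be determined. The Gaussian ensembles with β < 1 would be covered once their bulk mean gaps are known to be uniformly asymptotic to the semicircle spacing, since that is our only use of β ≥ 1. We have not treated unfolding by a fitted polynomial, or the diagonal ensemble and atomic spectra of [4]. Extensions to Wigner matrices and to embedded ensembles would need a substitute for log-concavity.
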